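\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tour}{tour}
\newcommand{\eps}{\varepsilon}

\title{The Minimum Backlog Problem:\\ All Symmetric Norms and Several Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimum backlog problem (MBP), an adversary pours water at unit rate into cups located in a metric space, and a player travels at unit speed and empties the cups that she visits. Bender et al.\ showed that in the plane she can keep the fullest cup at $O(D)$, where $D$ is the diameter, and they asked how to make the best use of several players.

For one player in an arbitrary finite metric space, we determine the optimal total amount of water in the $k$ fullest cups, for every $k$, up to an absolute constant factor. A single strategy attains all these bounds, and the adversary can force all of them at a single moment. The strategy is therefore optimal, up to a constant, for every symmetric norm of the water levels. In the plane it keeps the $k$th fullest cup at $O(D/\sqrt k)$.

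For $m$ players on a connected undirected graph with more than $m$ vertices, the optimal backlog is $\Theta(\rho_m+\gamma_1/m)$, where $\rho_m$ is the $m$-center radius and $\gamma_1$ is Talagrand's functional. For $m$ players in a square of side $L$, the optimal worst-case total in the $k$ fullest cups is $\Theta(Lk^{1/4}/\sqrt m+L\sqrt k/m)$.
\end{abstract}

\section{Introduction}

This paper is about the \textbf{minimum backlog problem} (\textbf{MBP}), an online problem in which a mobile agent must keep a collection of buffers from filling up. The main theorem of Bender et al.~\cite{mbp} says that if the buffers form a planar set of diameter $D$, then one agent can keep every buffer at $O(D)$. We strengthen this theorem by controlling the whole sorted vector of buffer contents, in any metric space, and by allowing any number of agents.

\subsection{Motivation}

The MBP models a vehicle that collects data from sensors. A bound on the fullest buffer tells us how much memory a sensor needs. It does not tell us how many sensors can be nearly full at once, or how much data is lost if $k$ sensors fail. Both are governed by the total content of the $k$ fullest buffers, and we would like one route that is good for every $k$.

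If there are several vehicles, each can be given a region of its own. Bender et al.\ leave open whether the vehicles can do better than this. We show that they often can.

\subsection{Metric MBP}

Let $(X,d)$ be a metric space with $N\ge2$ points and diameter $D$. Each point carries a \textbf{cup}, initially empty. The game runs in continuous time:
\begin{itemize}
\item The \textbf{adversary} pours water into the cups at total rate at most $1$. He sees the water levels and the positions of the players.
\item There are $m$ cooperating \textbf{players}, who choose their starting points and move at speed at most $1$. They see the water levels. A cup is emptied whenever a player is at it.
\end{itemize}
The players move in some metric space containing $X$, in which any two cups are joined by a path as long as their distance. The plane and a graph with unit-length edges are examples.

We write $x_v$ for the amount of water in cup $v$, and $S_k=S_k(x)$ for the total amount in the $k$ fullest cups (in all cups, if $k>N$). The \textbf{backlog} is $S_1$. Let $B_m$ be the infimum of the bounds on the backlog that $m$ players can guarantee at all times.

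Our results use the following parameters. All sets are nonempty subsets of $X$, and $\tour(A)$ is the length of a shortest closed tour through $A$.
\begin{align*}
\rho_k&=\min_{|A|\le k}\ \max_{v\in X} d(v,A), &
T_k&=\max_{|A|\le k+1}\tour(A),\\
\Gamma_k&=\min_{|A_j|\le k2^j}\ \max_{v\in X}\ \sum_{j\ge0}d(v,A_j), &
V_k&=T_k+k\Gamma_k .
\end{align*}
The minimum in $\Gamma_k$ is over sequences $A_0,A_1,\dotsc$. Grouping the indices into blocks $2^n\le j<2^{n+1}$ shows that $\Gamma_1$ is within a constant factor of Talagrand's functional $\gamma_1(X,d)$~\cite{talagrand}. Constants hidden in asymptotic notation are absolute.

\subsection{Results}

Our main theorem is proved in Sections~\ref{sec:strategy}--\ref{sec:lower}.

\begin{theorem}\label{thm:main}
There are constants $C,c>0$ such that, for every $X$ and $m$:
\begin{enumerate}
\item[(a)] The players have a strategy that keeps $S_k\le C(V_k/m+D)$ for all $k$ at all times.
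\item[(b)] However the players move, the adversary can reach a moment at which
\[
S_k\ge\max\{\rho_m/3,\ (cV_k-T_m)/m\}\qquad\text{for all }k.
\]
\end{enumerate}
\end{theorem}

Since $T_m\le2mD$, the two bounds agree up to a constant factor and an additive $O(D)$. For one player the additive term disappears. A norm is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates.

\begin{corollary}\label{cor:norms}
For one player, the optimal guarantee on $S_k$ is $\Theta(V_k)$. One strategy minimizes the worst-case value of $\|x\|$, up to an absolute constant factor, for all symmetric norms simultaneously.
\end{corollary}

\begin{corollary}\label{cor:normed}
If $X$ lies in a normed space of dimension $p\ge2$, then one player can keep the $k$th fullest cup at $O(pDk^{-1/p})$ for all $k$ simultaneously. This is tight in every such space and for every $k$.
\end{corollary}

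The theorem of Bender et al.\ is the case $p=2$, $k=1$. In the plane we now get the bound $O(D)$ even for the $\ell_q$-norm of the water levels, for any fixed $q>2$.

For several players we sharpen the additive term in two settings (Section~\ref{sec:several}).

\begin{theorem}\label{thm:graph}
Let $\beta$ be the length of the longest edge in a minimum spanning tree of $X$. Then $B_m+\beta=\Theta(\beta+\rho_m+\Gamma_1/m)$. In particular, on every connected undirected graph with $N>m$ vertices,
\[
B_m=\Theta(\rho_m+\Gamma_1/m).
\]
\end{theorem}

\begin{theorem}\label{thm:plane}
For every planar set, $B_m=\Theta(\rho_m)$. For each $k$ and $m$, the optimal guarantee on $S_k$, in the worst case over finite subsets of a square of side $L$, is
\[
\Theta\bigl(Lk^{1/4}/\sqrt m+L\sqrt k/m\bigr).
\]
\end{theorem}

Thus dividing the cups among the players is optimal for the fullest cup in the plane. It is not optimal for $S_k$, where dividing the square into $m$ equal squares gives only $\Theta(L\sqrt{k/m})$. Nor is it optimal on graphs: on the complete graph it gives $\Theta(1+\log(N/m))$, whereas $B_m=\Theta(1+(\log N)/m)$.

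\section{Background and Related Work}

Dietz and Sleator~\cite{ds} showed that the optimal backlog is $\Theta(\log N)$ when any one cup can be emptied in each step. Bender et al.~\cite{mbp} added travel times. They proved the lower bounds $\Omega(D)$ and $\Omega(r\log n)$, the latter for $n$ cups at pairwise distance at least $r$, and the general upper bound $O(D\log N)$. Their planar bound first appeared in a paper of Polishchuk and Suomela~\cite{ps}. We know of no later published improvement. From their strategy we take the idea of running tours on many time scales, with priority for the shorter ones. Their tours run on a timetable, while ours are triggered by the amount of water in a range of heights.

Later work on cup games has mostly dealt with the game without travel. It covers several emptiers and randomization~\cite{bfk,kuszmaul}, the number of cups above a given level~\cite{bk}, and imperfect information~\cite{jkl}. Bounds on the $k$ fullest cups serve as invariants in several of these analyses, and slicing the cups into levels is also a familiar tool there~\cite{bfk,kuszmaul}. Travel times appear in bamboo garden trimming~\cite{bamboo}, but there the rates are fixed and known. Banerjee et al.~\cite{bdk} prove optimality in the sense of majorization for a different online allocation problem; Corollary~\ref{cor:norms} is a statement of the same kind.

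Our geometric tools come from generic chaining. The quantity $\Gamma_k$ is a variant of the truncated chaining functionals used, e.g., by Dirksen~\cite{dirksen}. The forests of Section~\ref{sec:lower} are a binary variant of separated, or packing, trees~\cite{talagrand,bdos}, and Lemma~\ref{lem:onetree} is proved by Talagrand's greedy partitioning method. Lemma~\ref{lem:mst} uses Bird's cost allocation for spanning trees~\cite{bird}. We give full proofs of the versions that we need.

\section{Preliminary Observations}

\subsection{Tours and Centers}

We have $T_1=2D$ and $\rho_1\ge D/2$. Joining two tours at a common cup gives $T_{k+l}\le T_k+T_l$. Moreover,
\begin{equation}\label{eq:tours}
k\rho_k\le T_k\le4(\rho_1+\dots+\rho_k).
\end{equation}
For the first inequality, assume $\rho_k>0$ and repeatedly choose a cup farthest from those already chosen. This gives $k+1$ cups at pairwise distance at least $\rho_k$. For the second, note that among any $n+1$ cups two are within distance $2\rho_n$. One of them can be added to a tour of the other $n$ cups at cost at most $4\rho_n$.

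\subsection{Consequences for One Player}\label{ssec:one}

\begin{proof}[Proof of Corollary~\ref{cor:norms} from Theorem~\ref{thm:main}]
Since $D\le V_k$, part~(a) gives $S_k(x)\le2CV_k$ for every state $x$ of our strategy. Against any strategy, part~(b) gives a state $x'$ with $S_k(x')\ge\max\{D/6,\,cV_k-2D\}\ge cV_k/13$ for all $k$. Fan's dominance theorem~\cite{fan} says that if nonnegative vectors satisfy $S_k(a)\le S_k(b)$ for all $k$, then $\|a\|\le\|b\|$ for every symmetric norm. Hence $\|x\|\le(26C/c)\|x'\|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normed}]
By comparing volumes, a subset of $X$ with pairwise distances above $r\le D$ has at most $(3D/r)^p$ points. Hence $\rho_n\le3Dn^{-1/p}$. From \eqref{eq:tours} and $\Gamma_k\le\sum_j\rho_{k2^j}$ we get
\begin{equation}\label{eq:normed}
T_k\le24Dk^{1-1/p},\qquad \Gamma_k\le6pDk^{-1/p}.
\end{equation}
The $k$th fullest cup holds at most $S_k/k=O(V_k/k)$, which proves the upper bound.

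For tightness, let $X$ be a $\delta$-net of a ball of diameter $D$. A uniformly random point of the ball is within distance $r$ of a given $n$-point set with probability at most $n(2r/D)^p$. Its expected distance from the set is therefore at least $Dn^{-1/p}/4$. Summing over $n=k2^j$ with $0\le j<p$ gives $\Gamma_k\ge p(Dk^{-1/p}/8-\delta)$. Now fix $k$, a large constant $a$, and a small $\delta$. Against a strategy that meets the upper bound, the adversary can force $S_{ak}\ge c'pD(ak)^{1-1/p}$ for a constant $c'>0$, while $S_k=O(pDk^{1-1/p})$. If $a$ is large enough, the difference is $\Omega(pDk^{1-1/p})$, so the $k$th fullest cup holds $\Omega(pDk^{-1/p})$. Thus no strategy improves the order of any one of these bounds while meeting the others.
\end{proof}

\subsection{Discrete Time}

In the discrete MBP of~\cite{mbp}, the adversary pours one unit of water per round and a player then crosses one edge. On a connected undirected graph, our strategies for Theorems~\ref{thm:main} and~\ref{thm:graph} make decisions at integer times and follow shortest paths, so they can be played in rounds. The water of the current round adds at most one unit. (An idle player may step back and forth along an edge.)

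Conversely, continuous players can copy a discrete strategy with a delay of one round, and their cups then hold at most two extra units in total. The discrete backlog is at least $1$, so Corollary~\ref{cor:norms} and the graph case of Theorem~\ref{thm:graph} also hold for the discrete MBP.

\section{Metric MBP: Players' Strategy}\label{sec:strategy}

We slice each cup into horizontal bands. When one band contains too much water, summed over all cups, the players visit the cups that reach into it. The widths are chosen so that the water in the band just below pays for the detours.

\subsection{Parameters}

For $i\ge0$, let $G_i$ be the minimum of $\max_v\sum_{j\ge i}d(v,A_j)$ over all sequences $(A_j)_{j\ge i}$ with
\begin{equation}\label{eq:length}
\tour(A_j)\le m2^jD.
\end{equation}
The numbers $G_i$ are nonincreasing and eventually zero.

We build one sequence that is good for all $i$. Let $i_0=0$. As long as $G_{i_t}>0$, let $i_{t+1}$ be the least index with $G_{i_{t+1}}\le G_{i_t}/2$. Call the last of these indices $I$. For $i_t\le j<i_{t+1}$, take $A_j$ from a sequence that attains $G_{i_t}$, and let $A_I=X$. Then \eqref{eq:length} holds for all $j\le I$, and for $i_t\le i<i_{t+1}$ we have
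\begin{equation}\label{eq:nets}
\sum_{j=i}^I d(v,A_j)\le G_{i_t}+G_{i_{t+1}}+\dots\le2G_{i_t}\le4G_i .
\end{equation}

For $0\le i\le I$, define
\[
H_i(v)=\frac{432}{m}\sum_{j=i}^I d(v,A_j),\qquad q_i=36\cdot2^iD,
\]
and let $H_{-1}(v)=\infty$. \emph{Band $i$} of cup $v$ lies between the heights $H_i(v)$ and $H_{i-1}(v)$. Let $W_i$ be the total amount of water in band $i$ of all cups. We regard water as staying at the height at which it was poured until its cup is emptied. Since $H_I=0$, each portion of water belongs to exactly one band.

\subsection{Jobs}

Time is divided into \emph{slots} of length $2D$. At the start of each slot the players do the following.
\begin{enumerate}
\item For each $i$ such that $W_i\ge q_i$ and no job of level $i$ is pending, they \emph{release a job of level $i$}. Its cups are those that now have $x_v>H_i(v)$. Its route is a shortest tour of $A_i$, together with a round trip to each of its cups from a nearest point of $A_i$. The route is cut into $2m2^i$ arcs of equal length.
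\item They select the pending job of lowest level, if there is one. Each player takes one of its remaining arcs, travels to the first cup on it, and visits the cups on the arc in order.
\end{enumerate}
A job \emph{fits} if its arcs have length at most $D$. Step~2 can then be done within the slot, and a job of level $i$ is complete after it has received $2^{i+1}$ slots.

\section{Metric MBP: Analysis}\label{sec:analysis}

\subsection{Water in One Band}

\begin{lemma}\label{lem:bands}
Every job fits, every job of level $i$ is completed within time $q_i$ of its release, and $W_i\le3q_i$ at all times. This remains true if other players empty additional cups.
\end{lemma}

\begin{proof}
We use induction over the slots. Suppose that so far every job has fit and no job of level $i$ has been pending for longer than $q_i$.

\emph{The bound on $W_i$.} A job of level $i$ removes all the water that was in band $i$ at its release, so $W_i\le q_i$ at its completion. During a slot with no pending job of level $i$, we have $W_i<q_i+2D$. Thus $W_i\le2q_i$ at each release, and $W_i\le3q_i$ while the job is pending.

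\emph{A new job fits.} Consider a job of level $i<I$. In each of its cups $v$, band $i+1$ is full, and this band has width $432\,d(v,A_i)/m$. The round trips therefore have total length at most
\[
\frac{2m}{432}\,W_{i+1}\le\frac{2m}{432}\cdot216\cdot2^iD=m2^iD.
\]
For $i=I$ they have length zero. By \eqref{eq:length}, the route has length at most $2m2^iD$, as required.

\emph{No job is late.} Suppose that a job of level $i$, released at time $t$, is still pending at time $t+q_i$. Then all $18\cdot2^i$ slots in between went to jobs of level at most $i$. The jobs pending at time $t$ include at most one of each level, so they account for fewer than $4\cdot2^i$ of these slots.

To each job of level $j\le i$ released later in the interval, assign the water that is in band $j$ at its release. This is at least $q_j$. No water is assigned twice: different levels use different bands, and a job removes its water before the next job of its level is released. The assigned water was either in bands $0,\dots,i$ at time $t$ or poured during the interval, so its total is at most $6q_i+q_i$. These jobs therefore satisfy $\sum2^j\le7\cdot2^i$, and they account for at most $14\cdot2^i$ slots. This gives fewer than $18\cdot2^i$ slots in all, a contradiction.
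\end{proof}

\subsection{Water in the Fullest Cups}

For a height $h$, let $E(h)=\sum_v\max\{x_v-h,0\}$ be the amount of water above $h$.

\begin{lemma}\label{lem:excess}
For all $k$ and at all times, $E(1728\,\Gamma_k/m)\le216\,(D+2T_k/m)$.
\end{lemma}

\begin{proof}
Let $i\ge0$ be least with $m2^iD\ge T_k$, so that $2^iD\le D+2T_k/m$. A set of at most $k2^j$ cups has a tour of length at most $2^jT_k\le m2^{i+j}D$. Hence $G_i\le\Gamma_k$.

If $i<I$, then \eqref{eq:nets} gives $H_i(v)\le1728\,\Gamma_k/m$ for every $v$, and the water above these heights amounts to $W_0+\dots+W_i\le6q_i=216\cdot2^iD$. If $i\ge I$, the total amount of water is at most $6q_I\le6q_i$.
\end{proof}

Since $S_k\le kh+E(h)$ for every $h\ge0$, this proves Theorem~\ref{thm:main}(a).

\section{Metric MBP: Adversary's Strategy}\label{sec:lower}

We first show that a large value of $V_k$ is witnessed by a spanning tree or by a binary forest. We then turn each witness into an attack, and finally combine the attacks for different $k$.

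\subsection{Forests}

A \emph{forest} is a collection of rooted trees in which every node has zero or two children and the leaves are distinct cups. Let $X_u$ be the set of leaves below a node $u$. If $u$ is not a root, let $s(u)$ be the distance from $X_u$ to the set of all other leaves of the forest. The \emph{weight} of the forest is
\[
\sum_{i\ge1}2^{-i}w_i,\qquad\text{where}\quad w_i=\sum_{u\text{ at depth }i}s(u).
\]
Let $\Lambda_k$ be the largest weight of a forest with at most $k$ trees. Let $F(Z)$ be the largest weight of a single tree with leaves in $Z$. The function $F$ is monotone, and a tree with two leaves shows that $F(Z)\ge\diam Z$.

We use two simple properties. First, deleting leaves from outside $X_u$ cannot decrease $s(u)$. Second, suppose that we have trees in disjoint sets $Q_1,Q_2,\dotsc$, where each $Q_l$ is at distance at least $\diam Q_l$ from the others. Combining these trees does not change $s(u)$ at their non-root nodes, since those values were at most $\diam Q_l$ to begin with.

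Let $M_k$ be the largest length of a minimum spanning tree on at most $k+1$ cups, and let $U_k=\max\{\Lambda_k,M_k\}$. Then $U_k$ is positive, nondecreasing and bounded. Splitting a forest in two, or a set of cups into two sets with a common cup, shows that $U_{2k}\le2U_k$.

\subsection{Finding a Witness}

We write $B(v,r)$ for the closed ball in $X$, and logarithms are binary.

\begin{lemma}\label{lem:onetree}
For each nonempty $Z\subseteq X$ there are nonempty sets $Z_0,Z_1,\dotsc\subseteq Z$ with $|Z_j|\le2^{j+1}$ and $\sum_jd(v,Z_j)\le131F(Z)$ for all $v\in Z$.
\end{lemma}

\begin{proof}
Assume $|Z|\ge2$, and let $r_a=8^{-a}\diam Z$. We build nested partitions of $Z$ in which the cells of generation $a$ have diameter at most $r_a$. The only cell of generation $0$ is $Z$.

A cell $P$ of generation $a$ is split as follows. Let $P'$ be the part of $P$ not yet used. Choose $z\in P'$ to maximize $F(P'\cap B(z,r_{a+2}))$, and make $P'\cap B(z,r_{a+1}/2)$ the next child. Repeat until $P'$ is empty. Let $Q_n$ be the set $P'\cap B(z,r_{a+2})$ chosen in step $n$. Then $F(Q_1)\ge F(Q_2)\ge\dotsb$. The centers are more than $4r_{a+2}$ apart, so the sets $Q_n$ have diameter at most $2r_{a+2}$ and are more than $2r_{a+2}$ apart.

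Fix $v\in Z$. Let $P_a$ be its cell in generation $a$, let $P_{a+1}$ be child number $n_a$ of $P_a$, and put $e_a=\lfloor\log n_a\rfloor$. Attach optimal trees for $Q_1,\dots,Q_{2^{e_a}}$ to the leaves of a complete binary tree of depth $e_a$. This shows that $F(P_a)\ge2r_{a+2}e_a+F(Q_{n_a})$.

In step $n_a$, the cup $v$ was a candidate for $z$, and $P_{a+2}\subseteq P'\cap B(v,r_{a+2})$. Hence $F(Q_{n_a})\ge F(P_{a+2})$. It follows that $r_ae_a\le32(F(P_a)-F(P_{a+2}))$, and so $\sum_ar_ae_a\le64F(Z)$.

Give the cell $Z$ the label $0$, and give child number $n$ of a cell with label $\ell$ the label $\ell+2\lfloor\log n\rfloor+2$. The sum of $2^{-\text{label}}$ over the children of a cell is at most half the value for the cell itself. The sum over all cells is thus at most $2$, so at most $2^{j+1}$ cells have label at most $j$. Let $Z_j$ contain one point from each of them. Then $d(v,Z_j)\le r_a$ once $j$ reaches the label of $P_a$, and therefore
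\[
\sum_jd(v,Z_j)\le\sum_ar_a(2e_a+2)\le128F(Z)+\tfrac{16}{7}\diam Z\le131F(Z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:witness}
For every $k$, we have $V_k\le155\,U_k$.
\end{lemma}

\begin{proof}
Fix $g>\Lambda_k/k$. For each cup $v$, let $R(v)$ be the least $r$ with $F(B(v,r))>g$, or $g$ if that is smaller or no such $r$ exists. Then $0<R(v)\le g$, and the open ball $O_v$ of radius $R(v)$ around $v$ has $F(O_v)\le g$. We select two sets of cups.

\emph{The set $A$.} Go through the cups in order of increasing $R$, and select $v$ if it is more than $4R(v)$ away from all cups selected before. Then $d(v,A)\le4R(v)$ for every $v$, and distinct $z,z'\in A$ are more than $4\max\{R(z),R(z')\}$ apart.

If $k$ cups $z\in A$ had $R(z)<g$, then optimal trees in the balls $B(z,R(z))$ would form a forest of weight more than $kg>\Lambda_k$. If $2k$ cups $z\in A$ had $R(z)=g$, then $k$ trees with two leaves each would do the same. Hence $|A|<3k$.

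\emph{The set $Y$.} Go through the cups in order of decreasing $R$, and select $v$ if it lies in no ball $O_y$ of a cup $y$ selected before. Then every $v$ lies in some $O_y$ with $y\in Y$ and $R(y)\ge R(v)$. Each $y\in Y$ is at least $R(y)$ away from the rest of $Y$.

Let $e(y)=\lceil g/R(y)\rceil\ge1$, and let $n_e$ be the number of cups $y\in Y$ with $e(y)=e$. These cups supply the leaves of $\lfloor n_e2^{-e}\rfloor$ complete binary trees of depth $e$. Form one forest from these trees for all $e$. In a tree of depth $e$ every non-root node has $s(u)\ge g/e$, so each tree contributes at least $g$ to the weight. There are therefore fewer than $k$ trees, and
\[
\sum_{y\in Y}4^{-e(y)}\le\sum_{e\ge1}2^{-e}\bigl(\lfloor n_e2^{-e}\rfloor+1\bigr)\le\frac{k-1}{2}+1\le k.
\]

\emph{Bounding $\Gamma_k$.} Apply Lemma~\ref{lem:onetree} to each $O_y$ to get sets $Z^y_j$, and let
\[
A'_j=A\cup\bigcup_{y\in Y:\ 2e(y)\le j}Z^y_{j-2e(y)} .
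\]
Then $|A'_j|\le3k+2^{j+1}k\le8k2^j$. Given $v$, choose $y$ with $v\in O_y$ and $R(y)\ge R(v)$. Using $A$ for $j<2e(y)$ and the sets $Z^y$ afterwards, we get
\[
\sum_jd(v,A'_j)\le8e(y)R(y)+131g\le147g.
\]
Letting $g$ decrease to $\Lambda_k/k$ gives $\Gamma_{8k}\le147\Lambda_k/k$. Putting three copies of an optimal set of $k$ centers in front of a sequence shows that $\Gamma_k\le3\rho_k+\Gamma_{8k}$. By \eqref{eq:tours} and $T_k\le2M_k$, we conclude that $V_k\le4T_k+147\Lambda_k\le155U_k$.
\end{proof}

\subsection{Two Attacks}

Let $\eps=1/36$. The adversary always pours at rate $1$. Both lemmas below hold from any initial state, and whatever is poured after the attack.

\begin{lemma}\label{lem:forest}
Take a forest with at most $k$ trees and an integer $e\ge1$, and let $w=\sum_{i=1}^e2^{-i}w_i$. There is an attack of duration at most $(\eps/m)2^ew$ such that, $\tau$ time units after its end,
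\[
S_k\ge\frac\eps m\bigl((1-2\eps)w-T_m-m\tau\bigr).
\]
\end{lemma}

\begin{proof}
The attack has phases $i=e,e-1,\dots,1$. At the start of phase $i$, the adversary chooses a fullest cup $v_u\in X_u$ for each node $u$ at depth $i$. He then pours $(\eps/m)s(u)$ into each $v_u$. The phase lasts $(\eps/m)w_i$, which gives the bound on the duration.

Call $u$ \emph{spoiled} if $v_u$ is visited between the start of its phase and the final moment, $\tau$ time units after the attack. During this period the players travel a total distance of at most $m\tau+\eps(w_1+\dots+w_i)$. Assign each spoiled node at depth $i$ to one player who visits its cup. To reach $v_u$ from another cup chosen in phase $i$, she must travel at least $s(u)$. This accounts for all but the first node of each player.

The values $s(u)$ of these first nodes sum to at most $T_m$. Indeed, a single value is at most $D$, and a tour through two or more of the cups enters each $v_u$ by a step of length at least $s(u)$. Summing over the depths gives
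\begin{equation}\label{eq:spoiled}
\sum_{i=1}^e2^{-i}\sum_{\substack{u\text{ spoiled}\\\text{at depth }i}}s(u)
\le\sum_{i=1}^e2^{-i}\Bigl(T_m+m\tau+\eps\sum_{j\le i}w_j\Bigr)\le T_m+m\tau+2\eps w.
\end{equation}

Disregard the nodes deeper than $e$. Let $a(u)=(\eps/m)s(u)$ if $u$ is neither spoiled nor a root, and $a(u)=0$ otherwise. Let $b(u)$ be $a(u)$ plus the average of $b$ over the children of $u$, if it has any. We claim that from the end of the phase of $u$ (of phase $1$, for a root) until the final moment, $X_u$ always contains a cup holding at least $b(u)$.

By induction, once the phase of the children has ended, $X_u$ always contains a cup holding at least the average of their values. This proves the claim if $a(u)=0$. Otherwise $v_u$ holds at least that average when it is chosen, then receives $a(u)$, and is not emptied. The claim follows.

The roots now give at most $k$ distinct cups holding at least $\sum_u2^{-\mathrm{depth}(u)}a(u)$ in total. Apply \eqref{eq:spoiled}.
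\end{proof}

\begin{lemma}\label{lem:mst}
There is an attack of duration $(\eps/m)M_k$ such that, $\tau$ time units after its end, $S_k\ge(\eps/m)((1-\eps)M_k-T_m-m\tau)$.
\end{lemma}

\begin{proof}
Take a minimum spanning tree that attains $M_k$ and root it at a cup $r$. For each of its other cups $v$, let $\xi(v)$ be the length of the edge to its parent, and pour $(\eps/m)\xi(v)$ into $v$.

Let $Q$ be the set of these cups that are visited between the start of the attack and the final moment. Take the players' paths through $Q$, and add a tour through $r$ and the first cup of each path. This is a connected graph on $Q\cup\{r\}$ of length at most $\eps M_k+m\tau+T_m$. Replacing the parent edges of $Q$ by this graph keeps all cups of the tree connected to $r$. By minimality, $\sum_{v\in Q}\xi(v)\le\eps M_k+m\tau+T_m$. The cups outside $Q$ keep their water.
\end{proof}

\subsection{All Attacks Together}

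Write $\phi_a=U_{2^a}$. Then $\phi_a$ is nondecreasing and bounded, and $2^{-a}\phi_a$ is nonincreasing. Let $e(a)\ge1$ be the least $e$ with $\phi_{a+e}\le2^{e-1}\phi_a$. For $e=e(a)$, minimality gives $2^e\phi_a<4\phi_{a+e}$.

We define \emph{attack $a$} as follows. If $\phi_a=M_{2^a}$, use Lemma~\ref{lem:mst}. Otherwise use Lemma~\ref{lem:forest} with $e=e(a)$ and a forest that attains $\Lambda_{2^a}=\phi_a$. Its subtrees rooted at depth $e$ form a forest with at most $2^{a+e}$ trees. The nodes deeper than $e$ therefore contribute at most $2^{-e}\phi_{a+e}\le\phi_a/2$ to the weight, so $\phi_a/2\le w\le\phi_a$. In both cases the attack lasts at most $4(\eps/m)\phi_{a+e(a)}$, and $\tau$ time units later
\begin{equation}\label{eq:attack}
S_{2^a}\ge\frac\eps m\bigl((\tfrac12-\eps)\phi_a-T_m-m\tau\bigr).
\end{equation}

Let $a_0=0$, and let $a_{t+1}$ be the least $a>a_t$ that satisfies both
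\begin{equation}\label{eq:sparse}
\phi_a\ge2\phi_{a_t}\qquad\text{and}\qquad2^{-a}\phi_a\le\tfrac12\,2^{-a_t}\phi_{a_t}.
\end{equation}
The sequence ends when there is no such $a$. The second condition implies $a_{t+1}\ge a_t+e(a_t)$.

The adversary plays the attacks $a_t$ in order of decreasing $t$. He then pours for time $\rho_m/3$ into a cup at distance at least $\rho_m/2$ from all players. Such a cup exists, since otherwise the cups nearest to the players would be $m$ centers of radius less than $\rho_m$. At the end, $S_k\ge\rho_m/3$ for all $k$.

The time that passes after attack $a_t$ is at most
\[
4(\eps/m)(\phi_{a_t}+\phi_{a_{t-1}}+\dots+\phi_{a_1})+\rho_m/3\le8(\eps/m)\phi_{a_t}+\rho_m/3 .
\]
By \eqref{eq:attack} and $m\rho_m\le T_m$, the final state satisfies $S_{2^{a_t}}\ge(\phi_{a_t}/144-T_m)/m$ for every $t$.

Now take any $a$, and let $t$ be largest with $a_t\le a$. We claim that
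\begin{equation}\label{eq:dyadic}
S_{2^a}\ge(\phi_a/576-T_m)/m.
\end{equation}
If $\phi_a<2\phi_{a_t}$, this follows from $S_{2^a}\ge S_{2^{a_t}}$. Otherwise $a'=a_{t+1}$ exists, because the second condition in \eqref{eq:sparse} holds for all large indices. The first condition holds at $a'-1\ge a$, so the second fails there. Hence
\[
2^{-a'}\phi_{a'}\ge\tfrac12\,2^{-(a'-1)}\phi_{a'-1}\ge\tfrac14\,2^{-a_t}\phi_{a_t}\ge\tfrac14\,2^{-a}\phi_a ,
\]
and \eqref{eq:dyadic} follows from $S_{2^a}\ge2^{a-a'}S_{2^{a'}}$.

Finally, for $2^a\le k<2^{a+1}$ we have $S_k\ge S_{2^a}$ and, by Lemma~\ref{lem:witness}, $V_k\le310\phi_a$. This proves Theorem~\ref{thm:main}(b).

\section{Several Players: Graphs and the Plane}\label{sec:several}

To remove the additive term $D$, we keep some players close to each part of the space. They perform periodic sweeps.

\begin{lemma}\label{lem:sweep}
Suppose that for each integer $l\ge0$, every cup holding more than $h$ at time $l\tau$ is visited during $[l\tau,(l+1)\tau]$. Then $E(h)\le2\tau$ at all times.
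\end{lemma}

\begin{proof}
Water that is poured above height $h$ during one period is gone by the end of the next period.
\end{proof}

\subsection{Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $\sigma=\max\{\beta,\rho_m\}$. Take at most $m$ centers of radius $\rho_m$, and join two centers if they are within distance $3\sigma$. The resulting graph is connected, by the definition of $\beta$. A walk around a spanning tree, padded by repetitions, gives a sequence of $2m$ \emph{stations} in which consecutive stations are within distance $3\sigma$. Assign each cup to one station within distance $\sigma$. The spanning tree also shows that $D\le3m\sigma$ and $T_m\le8m\sigma$.

\emph{Lower bound.} Theorem~\ref{thm:main}(b) gives $B_m\ge\rho_m/3$ and $B_m\ge c\Gamma_1/m-8\sigma$. Thus $\rho_m+\Gamma_1/m=O(B_m+\beta)$.

\emph{Upper bound.} We show that $B_m=O(\sigma+\Gamma_1/m)$. For $m<16$ this follows from Theorem~\ref{thm:main}(a), since then $D=O(\sigma)$.

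Let $m\ge16$. A team of $\lceil m/2\rceil$ players follows the strategy of Section~\ref{sec:strategy}. By Lemma~\ref{lem:excess} with $k=1$, it keeps $E(h_*)\le1080D\le3240m\sigma$, where $h_*=3456\,\Gamma_1/m$.

Let $n_j=32\cdot4^j$, and let $J$ be largest with $n_J\le2m$. For each $j\le J$, cut the sequence of stations into blocks of $n_j$ consecutive stations, the last one possibly shorter. Give each block its own crew of $2^j$ players. There are enough players, because
\[
\sum_{j=0}^J2^j\lceil2m/n_j\rceil\le\sum_{j\ge0}2^j\cdot4m/n_j=m/4.
\]

Put $\tau_j=1000n_j\sigma$, $h_{J+1}=h_*$, and $h_j=h_{j+1}+8000\sigma2^{-j}$. We show by downward induction that the crews can maintain $E(h_j)\le2\tau_j$. This holds for $j=J+1$, since $n_{J+1}>2m$. If it holds for $j+1$, then at any time the number of cups holding more than $h_j$ is at most
\[
\frac{2\tau_{j+1}}{8000\sigma2^{-j}}=2^jn_j .
\]
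At each multiple of $\tau_j$, each crew divides those of these cups that belong to its block, at most $n_j$ to a player. Each player goes to the first station of the block and walks along the block, making round trips to her cups. This takes time at most $3n_j\sigma+3n_j\sigma+2n_j\sigma\le\tau_j$. Lemma~\ref{lem:sweep} completes the induction.

The backlog is at most $h_0+2\tau_0=h_*+O(\sigma)$. Finally, a connected graph with $N>m$ has $\beta=1\le\rho_m\le3B_m$.
\end{proof}

\subsection{The Plane}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
For the first statement, split $X$ into at most $m$ sets of diameter at most $2\rho_m$, and give each set one player. Corollary~\ref{cor:normed} and Theorem~\ref{thm:main}(b) show that $B_m=\Theta(\rho_m)$. For the second statement, let $\ell=\lceil\sqrt k\rceil\le2\sqrt k$.

\emph{Upper bound.} If $m\le4\sqrt k$, then Theorem~\ref{thm:main}(a) and \eqref{eq:normed} give $S_k=O(L\sqrt k/m)$. Otherwise let $n=\lfloor\sqrt{m/(2\ell)}\rfloor\ge1$. Cut the square into $n^2$ cells of side $R=L/n=O(Lk^{1/4}/\sqrt m)$, and give each cell two crews of $\ell$ players.

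The first crew follows the strategy of Section~\ref{sec:strategy} in its cell. By Lemma~\ref{lem:excess} and \eqref{eq:normed}, there is a constant $C_1$ such that the water in the cell above the height $h=C_1R/k$ never exceeds $C_1R$. So at most $k$ cups in the cell hold more than $2h$. These cups lie on a tour of length $O(R\sqrt k)$, and the second crew can visit them all in time $\tau=O(R)$ by sharing the tour. Using the same period $\tau$ in all cells, Lemma~\ref{lem:sweep} gives $E(2h)\le2\tau$ for the whole square. Hence $S_k\le2kh+2\tau=O(R)$.

\emph{Lower bound.} Suppose first that $k>4m^2$, so that the term $L\sqrt k/m$ dominates. Take an $\ell\times\ell$ grid with spacing $L/\ell$, and pour evenly into $k$ of its cups for time $t=Lk/(4m\ell)$. The players visit at most $m+k/4\le k/2$ of these cups, so $S_k\ge t/2=\Omega(L\sqrt k/m)$.

Now suppose that $k\le4m^2$, so that the other term dominates up to a constant. Let $n=\lceil8\sqrt m/k^{1/4}\rceil\le10\sqrt m/k^{1/4}$. Cut the square into $n^2$ cells of side $R=L/n$, and put an $\ell\times\ell$ grid with spacing $R/\ell$ in the interior of each cell. A player is at distance less than $R$ from at most nine cells. Some cell therefore has at most $9m/n^2\le9\sqrt k/64$ players that close to it.

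Pour evenly into $k$ cups of this cell for time $R$. Only these players can reach the cups, and each visits at most $1+\ell\le3\sqrt k$ of them. At least half of the $k$ cups are not visited, so $S_k\ge R/2\ge Lk^{1/4}/(20\sqrt m)$.
\end{proof}

\section{Conclusions}

For one player, the metric MBP is now solved up to a constant factor for every symmetric norm. For several players, we have determined the backlog on all connected undirected graphs and all planar sets, and the worst-case value of each $S_k$ in a square. We have made no attempt to optimize the constants.

Our results fall short of a complete answer for several players in an arbitrary metric space. There we determine $S_k$ only up to an additive $O(D)$, and the backlog only up to an additive $O(\beta)$. The term $\beta$ cannot simply be deleted from Theorem~\ref{thm:graph}: two players keep two cups empty, although $\Gamma_1=D$. A general formula would have to account for the cost of moving players across large gaps. Directed graphs also remain open, since our strategy relies on cheap round trips.

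\end{document}
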